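\documentclass[11pt]{article}

\usepackage{amsmath, amsthm, amssymb}

\title{A direct proof of Yang-Mills antiperfection in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\gau}{\mathcal{G}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dbar}{\bar{\partial}}
\newcommand{\cov}{\tilde{\Sigma}}
\newcommand{\pcov}{\tilde{E}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Eul}{\mathrm{Eul}}
\newcommand{\rk}{\mathrm{rk}}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Baird's theorem that the Yang-Mills stratification for a rank three Hermitian bundle over a closed nonorientable surface is antiperfect, and of the resulting formula for the Betti numbers of the moduli stack of flat $U(3)$-bundles. A disjoint union of copies of each unstable stratum is cut out by a section of a vector bundle whose Euler class vanishes for dimension reasons. The proof makes no use of rank two, and it also gives antiperfection in odd characteristic.
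\end{abstract}

\section{Introduction}

Let $\Sigma$ be the connected sum of $g+1$ real projective planes, $g\geq 0$, and let $E\rightarrow\Sigma$ be a Hermitian vector bundle of rank three. Write $\A$ for the affine space of unitary connections on $E$, $\A^{\flat}$ for the set of flat ones, and $\gau=\gau(E)$ for the unitary gauge group. Our subject is the rational Poincar\'e series $P_t^{\gau}(\A^{\flat})$ of the homotopy quotient $\A^{\flat}_{h\gau}$.

Extending the work of Atiyah-Bott \cite{AB} on Riemann surfaces, Ho-Liu \cite{HL1} described the Morse stratification of $\A$ by the Yang-Mills functional. In rank three it takes the form $\A=\coprod_{r\geq0}\A_r$, where the open stratum $\A_0$ has the equivariant cohomology of $\A^{\flat}$. The effect of attaching the $r$th stratum is governed by the map
$$\alpha_r: H_{\gau}^*(\A_{\leq r},\A_{<r})\rightarrow H^*_{\gau}(\A_{\leq r}).$$
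Over an orientable surface the analogous maps are injective \cite{AB}. Ho-Liu \cite{HL3} call the stratification \emph{antiperfect} if instead $\alpha_r=0$ for every $r>0$. They conjectured the following theorem, which was proved by Baird \cite{B3}.

\begin{thm}\label{main}
For every $g\geq 0$ and every Hermitian bundle $E\rightarrow\Sigma$ of rank three, the Yang-Mills stratification is $\gau$-equivariantly antiperfect over $\Q$, and
$$P_t^{\gau}(\A^{\flat})=(1+t)^g\big[(1+t^3)^g(1+t^5)^g+(1+t^2+t^4)(t^3+2t^4+t^5)^g\big]P_t(BU(3)).$$
\end{thm}

Baird compares the spectral sequences of the stratifications in ranks two and three. His argument has four substantial inputs. The first is antiperfection in rank two, which \cite{HL3} deduces from a separate calculation of the cohomology of representation varieties in \cite{B1}. The others are the injectivity of $H^*_{\gau}(\A)\rightarrow H^*_{\gau}(\A^{\flat})$, the fact that a summand of each normal bundle has an Euler class which is not a zero divisor, and the orientability theorem of Ho-Liu-Ramras \cite{HLR}. We know of no other proof for general $g$. The method of \cite{B2} covers $g\leq1$, and the later work \cite{B4} takes the Poincar\'e series as an input.

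The proof below needs none of these four results and no spectral sequence. Starting from the description of the strata, we show directly that $\alpha_r$ is torsion.

\begin{prop}\label{torsion}
With integer coefficients, $2^{2r+2g}\alpha_r=0$ for all $r>0$. The same holds over any commutative ring, so the stratification is antiperfect over every field of characteristic different from two.
\end{prop}

The idea is as follows. On the orientation double cover of $\Sigma$, consider a nonzero holomorphic map $s$ from a line bundle of degree $r-m$ to the pullback of $E$. Over each point of $\Sigma$ it has two values. Ask that the two values be orthogonal everywhere, and collinear over $m$ chosen points. Then one value vanishes over each chosen point, so $s$ generates a line subbundle of degree at least $r$. Over $\A_{\leq r}$ these equations cut out $2^m$ copies of $\A_r$. The copies contribute equally to cohomology because the double cover is connected. Their sum is zero because the orthogonality equation takes values in a vector bundle of large rank over a torus of dimension $2g$.

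Several ingredients are borrowed. Bundles of sections over the Picard torus go back to Mumford's relations (see \cite{AB}), and Earl-Kirwan \cite{EK} used the Porteous formula to compute Gysin images of strata in the orientable case. Our collinearity equations are the usual resolution of a Porteous locus. Allowing $s$ to have zeros is the device behind Drinfeld's compactification \cite{BG}. Finally, a real bundle with vanishing Euler class is also the source of Ho-Liu's local result \cite{HL3} that the image of $\alpha_r$ restricts to zero on $\A_r$.

\section{Equivariant Gysin maps}

We use the customary Sobolev completions (\cite{AB}, \S14). The based gauge group acts freely on $\A$ and on the bundles over it considered below. Dividing by it gives Hilbert manifolds with an action of the compact group $U(3)$, where invariant tubular neighbourhoods and Thom classes behave as in finite dimensions. In this section all maps, bundles, sections and orientations are equivariant, and the coefficient ring is arbitrary.

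Let $j:Z\rightarrow M$ be a closed embedding whose normal bundle $N(j)$ is oriented and of finite rank. The Gysin map $j_!$ is the Thom isomorphism followed by $H^*_{\gau}(M,M-Z)\rightarrow H^*_{\gau}(M)$. We need three standard properties.

\begin{itemize}
\item[(G1)] $j_!(j^*c)=c\cup j_!(1)$.
\item[(G2)] If $Z$ is the zero set of a transverse section of an oriented vector bundle $W$, so that $N(j)\cong j^*W$, then $j_!(1)=\Eul_{\gau}(W)$.
\item[(G3)] Let $p:M\rightarrow U$ be a fibre bundle with closed, oriented, even dimensional fibres, and let $p_!$ be integration over the fibre. If $pj$ is also a closed embedding, then the exact sequence $0\rightarrow j^*\ker dp\rightarrow N(j)\rightarrow N(pj)\rightarrow0$ orients $N(pj)$, and $p_!j_!=(pj)_!$.
\end{itemize}

\section{Morse stratification in rank 3}\label{strata}

This section recalls the description of the strata from \S7 of \cite{AB} and \S7 of \cite{HL1}. A convenient account is in \S\S3--4 of \cite{HLR}, and the analytic foundations are in \cite{D}, \cite{Ra}, \cite{R}.

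Let $\pi:\cov\rightarrow\Sigma$ be the orientation double cover. It is a connected Riemann surface of genus $g$, and its deck transformation $\tau$ is antiholomorphic. A connection $\theta\in\A$ makes $\pcov=\pi^*E$ into a holomorphic bundle $\pcov_{\theta}$ of degree zero, with operator $\dbar_{\theta}$. A tangent vector $\dot\theta$ determines a \emph{first order deformation} of $\pcov_\theta$, with operator $\dbar_{\theta+\epsilon\dot\theta}$, where $\epsilon$ is a real parameter with $\epsilon^2=0$.

\begin{itemize}
\item[(S1)] The stratum $\A_r$, for $r=0,1,2,\dots$, consists of those $\theta$ for which $\pcov_\theta$ has Harder-Narasimhan slopes $(r,0,-r)$. Each $\A_{\leq r}$ is open, and $H^*_{\gau}(\A_0)\cong H^*_{\gau}(\A^{\flat})$.
\item[(S2)] For $r>0$, $\A_r$ is a closed submanifold of $\A_{\leq r}$ of real codimension $\lambda_r=4r+3g-3$. A vector $\dot\theta$ is tangent to $\A_r$ exactly when the Harder-Narasimhan filtration extends to the first order deformation.
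\item[(S3)] For $r>0$ there is an orthogonal splitting $E=\pi_*L\oplus E_0$, with $L$ a smooth line bundle of degree $r$ on $\cov$ and $E_0$ a line bundle on $\Sigma$. The inclusion $\A(L)\times\A(E_0)\rightarrow\A_r$ of split connections induces a weak equivalence
$$(\A_r)_{h\gau}\sim B\gau(L)\times B\gau(E_0)\sim (S^1)^{3g}\times BU(1)^2.$$
\end{itemize}

From now on fix $r>0$. For $\theta\in\A_r$, let $L_\theta\subset\pcov_\theta$ be the first step of the filtration, a line bundle of degree $r$. Comparing slopes shows that $H^0(\Hom(L_\theta,\pcov_\theta/L_\theta))=0$. It also shows that if $\theta\in\A_{\leq r}$ and $\pcov_\theta$ has a line subbundle of degree at least $r$, then $\theta\in\A_r$ and the subbundle is $L_\theta$.

The fibres of $\pcov$ at $z$ and $\tau z$ are the same Hermitian space. Since $\theta$ is unitary and $\tau$ is antiholomorphic, local sections $u,w$ of $\pcov$ satisfy
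\begin{equation}\label{pairing}
\dbar\langle u,\tau^*w\rangle=\langle\dbar_\theta u,\tau^*w\rangle+\langle u,\tau^*\dbar_\theta w\rangle .
\end{equation}
Hence the orthogonal complement $L'_\theta$ of $\tau^*L_\theta$ is a holomorphic subbundle. The quotient $\pcov_\theta/L'_\theta$ is dual to $\tau^*\bar L_\theta$ and so has degree $-r$. The map $L_\theta\rightarrow\pcov_\theta/L'_\theta$ must therefore vanish, and $L_\theta\subset L'_\theta\subset\pcov_\theta$ is the Harder-Narasimhan filtration. The identity (\ref{pairing}) holds for $\theta+\epsilon\dot\theta$ too, so the same reasoning extends the whole filtration to first order as soon as $L_\theta$ extends. Thus (S2) gives:

\begin{itemize}
\item[(S2$'$)] If $L_\theta$ extends to a subbundle of the first order deformation, then $\dot\theta$ is tangent to $\A_r$.
\end{itemize}

\section{Equations for a stratum}\label{equations}

\subsection{Two bundles over the Picard torus}

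Put $d=r+2g$, and let $J\cong(S^1)^{2g}$ be the Picard torus of holomorphic line bundles of degree $d$ on $\cov$. Choose a Poincar\'e bundle with a Hermitian metric, so that each $\xi\in J$ is a definite Hermitian line bundle. The gauge group acts trivially on these data.

For $\theta\in\A_{\leq r}$, all slopes of $\xi\otimes\pcov_\theta$ are at least $2g$, so its $H^1$ vanishes. The spaces $H^0(\xi\otimes\pcov_\theta)$ thus form a complex vector bundle of rank $3(d+1-g)$ over $\A_{\leq r}\times J$. Let
$$X=\{(\theta,\xi,[s])\mid \theta\in\A_{\leq r},\ \xi\in J,\ 0\neq s\in H^0(\xi\otimes\pcov_\theta)\}$$
be its projectivization.

The holomorphic line bundle $\xi\otimes\tau^*\bar\xi$ has degree $2d$, and its fibres at $z$ and $\tau z$ are conjugate to each other. Its real sections
$$Q_\xi=\{\varphi\in H^0(\xi\otimes\tau^*\bar\xi)\mid\varphi(\tau z)=\overline{\varphi(z)}\}$$
form a real vector bundle $Q\rightarrow J$, of rank $2d+1-g$ by Riemann-Roch. By (\ref{pairing}), each $s\in H^0(\xi\otimes\pcov_\theta)$ determines a gauge invariant element
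$$q(s)=\langle s,\tau^*s\rangle\in Q_\xi .$$

\begin{lem}\label{Q}
The bundle $Q$ is orientable and its Euler class is zero.
\end{lem}

\begin{proof}
Fix a line bundle $\eta$ of degree $d-1$. The Abel-Jacobi map $\cov\rightarrow J$, $z\mapsto\eta(z)$, is surjective on fundamental groups, so it is enough to orient the pullback of $Q$. Evaluation at $z$ maps $Q_{\eta(z)}$ to a complex line. A real section vanishing at $z$ also vanishes at $\tau z\neq z$, so the kernel is identified with the fixed space $Q_\eta$, canonically up to a positive scalar. By Riemann-Roch this kernel has codimension two. The pullback is therefore an extension of a complex line bundle by a trivial bundle, and is orientable. The Euler class vanishes because $\rk_{\R}Q=2r+3g+1>\dim_{\R}J$.
\end{proof}

Fix an orientation of $Q$.

\subsection{The zero set}

Put $m=d+r=2r+2g$, and let
$$C=\{x=(x_1,\dots,x_m)\in\cov^m\mid\pi(x_1),\dots,\pi(x_m)\text{ are distinct}\}.$$
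This is the complement of finitely many closed submanifolds of codimension two in a connected manifold, so $C$ is connected. Write $D_x$ for the divisor $x_1+\dots+x_m$.

Let $y=(y_1,\dots,y_m)$ be distinct points of $\Sigma$. The tuple $y$ has $2^m$ lifts $x\in C$. Define
$$M_y=X\times\PP(E_{y_1})\times\dots\times\PP(E_{y_m}),$$
with points $(\theta,\xi,[s],\ell_1,\dots,\ell_m)$, where $\ell_i\subset E_{y_i}$ is a line. The projection $p:M_y\rightarrow\A_{\leq r}$ is an equivariant fibre bundle. Its fibres are compact, carry complex orientations, and have real dimension
$$f=2g+\big(6(d+1-g)-2\big)+4m.$$
Over $M_y$ consider the oriented equivariant vector bundle with fibres
$$W_y=Q_\xi\oplus\bigoplus_{i=1}^m\ \bigoplus_{z\in\pi^{-1}(y_i)}\Hom_{\C}\big(\C s,\ \xi_z\otimes (E_{y_i}/\ell_i)\big).$$
Because $m=d+r$, its real rank is
\begin{equation}\label{count}
\rk_{\R}W_y=2d+1-g+8m=\lambda_r+f.
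\end{equation}
It has an equivariant section $\sigma_y$ whose components are $q(s)/\|s\|_{L^2}^2$ and the maps $s\mapsto s(z)\bmod\ell_i$. Omitting the factors $\xi_z$ from the notation, the equation $\sigma_y=0$ reads
\begin{equation}\label{eqs}
q(s)=0,\qquad s(z)\in\ell_i\quad\text{for all $i$ and both }z\in\pi^{-1}(y_i).
\end{equation}

\begin{lem}\label{zero}
The section $\sigma_y$ is transverse to zero. Its zero set is a disjoint union of closed invariant submanifolds $Z_x$, indexed by the $2^m$ lifts $x$ of $y$, and $p$ maps each $Z_x$ diffeomorphically onto $\A_r$.
\end{lem}

\begin{proof}
Let $Z_x$ be the closed set of solutions of (\ref{eqs}) for which $s$ vanishes on $D_x$. At any solution, the two values of $s$ over $y_i$ are orthogonal and lie on one complex line, so at least one of them is zero. Hence every solution lies in some $Z_x$.

At a point of $Z_x$, the map $s:\xi^{-1}\rightarrow\pcov_\theta$ has at least $m$ zeros, so it generates a line subbundle of degree at least $m-d=r$. By \S\ref{strata}, $\theta$ lies in $\A_r$ and this subbundle is $L_\theta$. The zero divisor of $s$ is then exactly $D_x$, so the sets $Z_x$ are disjoint. Moreover
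\begin{equation}\label{recover}
s:\xi^{-1}(D_x)\stackrel{\cong}{\longrightarrow}L_\theta,\qquad \ell_i=(L_\theta)_{\tau x_i},
\end{equation}
so $L_\theta$ determines $\xi$, $[s]$ and the $\ell_i$. Conversely, (\ref{recover}) defines a point of $Z_x$ for every $\theta\in\A_r$, since $L_\theta$ is orthogonal to $\tau^*L_\theta$. Thus $p:Z_x\rightarrow\A_r$ is a bijection.

We now repeat this argument to first order. Let $K$ be the kernel of $d\sigma_y$ at a point of $Z_x$, and let $v=(\dot\theta,\dot\xi,\dot s,\dot\ell)\in K$. As $s(x_i)=0$, linearizing (\ref{eqs}) at $x_i$ gives
$$\langle\dot s(x_i),s(\tau x_i)\rangle=0,\qquad\dot s(x_i)\in\ell_i.$$
Since $s(\tau x_i)$ spans $\ell_i$, it follows that $\dot s(x_i)=0$. So the holomorphic section $s+\epsilon\dot s$ of the deformed bundle still vanishes on $D_x$. Dividing it by the canonical section of $\mathcal{O}(D_x)$ extends $L_\theta$ to first order, and (S2$'$) shows that $\dot\theta$ is tangent to $\A_r$. If $\dot\theta=0$, the extension of $L_\theta$ is constant, because $H^0(\Hom(L_\theta,\pcov_\theta/L_\theta))=0$. Since (\ref{recover}) holds to first order, $v=0$ in that case.

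We have shown that $K\cap\ker dp=0$ and $dp(K)\subset T\A_r$. Hence $K$ has codimension at least $f+\lambda_r$, with equality only if $dp(K)=T\A_r$. Its codimension is also at most $\rk_{\R}W_y$. By (\ref{count}) both bounds are attained, so $d\sigma_y$ is surjective and $dp:K\rightarrow T\A_r$ is an isomorphism. The inverse function theorem completes the proof.
\end{proof}

Let $j_x:\A_r\rightarrow M_y$ be the inverse of $p|_{Z_x}$, and let $k_x:\A_r\rightarrow X$ be its first component. By the implicit function theorem, $j_x$ and its derivative depend continuously on $x\in C$.

\begin{lem}\label{onto}
For any coefficient ring, the map $k_x^*:H^*_{\gau}(X)\rightarrow H^*_{\gau}(\A_r)$ is independent of $x$ and surjective.
\end{lem}

\begin{proof}
Since $C$ is connected, the maps $k_x$ are equivariantly homotopic.

The classifying space of the gauge group of a bundle classifies families of bundles of that topological type (\cite{AB}, \S2). So the families $L_\theta$ and $\det E$ define a map
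$$h:(\A_r)_{h\gau}\rightarrow B\gau(L)\times B\gau(\det E).$$
Under (S3), $h$ is induced by the group isomorphism $\gau(L)\times\gau(E_0)\rightarrow\gau(L)\times\gau(\det E)$, $(a,b)\mapsto(a,\det(\pi_*a)\,b)$, so it is a weak equivalence. By (\ref{recover}), the two families are the pullbacks under $k_x$ of the equivariant families $\C s\otimes\xi^{-1}(D_x)$ and $\det E$ over $X$. Thus $h$ factors through $k_x$ up to homotopy, and $k_x^*$ is surjective.
\end{proof}

\section{Antiperfection}

\begin{proof}[Proof of Proposition \ref{torsion}]
Let $\iota:\A_r\rightarrow\A_{\leq r}$ be the inclusion, so that $\iota=pj_x$ for every $x\in C$. The isomorphism $d\sigma_y:N(j_x)\cong j_x^*W_y$ and the exact sequence of (G3) give an invariant orientation of $N(\iota)$. This orientation varies continuously with $x$. As $C$ is connected, it is the same for all $x$. We use it to define the Thom isomorphism
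\begin{equation}\label{thom}
H_{\gau}^{*-\lambda_r}(\A_r)\cong H^*_{\gau}(\A_{\leq r},\A_{<r}),
\end{equation}
which identifies $\alpha_r$ with $\iota_!$. Then $p_!(j_x)_!=\iota_!$ for every $x$.

Fix $y$, and let $b\in H^*_{\gau}(\A_r)$. By Lemma \ref{onto}, there is a class $c\in H_{\gau}^*(M_y)$, pulled back from $X$, with $j_x^*c=b$ for all lifts $x$ of $y$. The bundle $W_y$ has the pullback of $Q$ as a summand, so $\Eul_{\gau}(W_y)=0$ by Lemma \ref{Q}. Applying Lemma \ref{zero}, (G2) and (G1), we obtain
$$0=p_!\big(c\cup\Eul_{\gau}(W_y)\big)=\sum_x p_!\big(c\cup(j_x)_!(1)\big)=\sum_x p_!(j_x)_!(b)=2^m\iota_!(b),$$
where the sums run over the lifts of $y$. Since $m=2r+2g$, this is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Over $\Q$, Proposition \ref{torsion} says that every $\alpha_r$ vanishes, which is antiperfection. By (\ref{thom}), the long exact sequence of each pair breaks into short exact sequences
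$$0\rightarrow H^n_{\gau}(\A_{\leq r})\rightarrow H^n_{\gau}(\A_{<r})\rightarrow H_{\gau}^{n+1-\lambda_r}(\A_r)\rightarrow0.$$
Since $\lambda_r\rightarrow\infty$ and $\A$ is contractible, $H^n_{\gau}(\A_{\leq r})\cong H^n(B\gau)$ for fixed $n$ and large $r$. Summing over $r$ and using (S1)--(S3) gives
\begin{equation}\label{sum}
P_t^{\gau}(\A^{\flat})=P_t(B\gau)+\sum_{r\geq1}t^{4r+3g-4}\frac{(1+t)^{3g}}{(1-t^2)^2}=P_t(B\gau)+\frac{t^{3g}(1+t)^{3g}}{(1-t^2)^2(1-t^4)}.
\end{equation}

The first term is a standard calculation (\cite{AB}, \S2; \cite{HL2}, \S2). The space $B\gau$ is a component of $\mathrm{Map}(\Sigma,BU(3))$, the space $BU(3)$ is rationally $\prod_{k=1}^3K(\Q,2k)$, and $\Sigma$ has rational Betti numbers $1,g,0$. By Thom's description of maps into Eilenberg-MacLane spaces, $B\gau$ is rationally $\prod_{k=1}^3\big(K(\Q,2k)\times K(\Q,2k-1)^g\big)$. Hence
$$P_t(B\gau)=(1+t)^g(1+t^3)^g(1+t^5)^gP_t(BU(3)),$$
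where $P_t(BU(3))=1/\big((1-t^2)(1-t^4)(1-t^6)\big)$. The last term of (\ref{sum}) equals
$$(1+t)^g(1+t^2+t^4)(t^3+2t^4+t^5)^gP_t(BU(3)),$$
and adding the two gives the stated formula.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AB} M. F. Atiyah and R. Bott, The Yang-Mills equations over Riemann surfaces, \emph{Philos. Trans. Roy. Soc. London Ser. A} 308 (1983), 523--615.

\bibitem{B1} T. Baird, The moduli space of flat $SU(2)$-bundles over a nonorientable surface, arXiv:0806.1975.

\bibitem{B2} T. Baird, Moduli of flat $SU(3)$-bundles over a Klein bottle, arXiv:0901.1604.

\bibitem{B3} T. Baird, Antiperfection of Yang-Mills Morse theory over a nonorientable surface, arXiv:0902.4581.

\bibitem{B4} T. Baird, GKM-sheaves and nonorientable surface group representations, arXiv:1008.1517.

\bibitem{BG} A. Braverman and D. Gaitsgory, Geometric Eisenstein series, \emph{Invent. Math.} 150 (2002), 287--384.

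\bibitem{D} G. Daskalopoulos, The topology of the space of stable bundles on a compact Riemann surface, \emph{J. Differential Geom.} 36 (1992), 699--746.

\bibitem{EK} R. Earl and F. Kirwan, Complete sets of relations in the cohomology rings of moduli spaces of holomorphic bundles and parabolic bundles over a Riemann surface, arXiv:math/0305345.

\bibitem{HL1} N.-K. Ho and C.-C. M. Liu, Yang-Mills connections on nonorientable surfaces, \emph{Comm. Anal. Geom.} 16 (2008), arXiv:math/0605587.

\bibitem{HL2} N.-K. Ho and C.-C. M. Liu, Yang-Mills connections on orientable and nonorientable surfaces, \emph{Mem. Amer. Math. Soc.} 202 (2009), arXiv:0707.0258.

\bibitem{HL3} N.-K. Ho and C.-C. M. Liu, Antiperfect Morse stratification, arXiv:0808.3974.

\bibitem{HLR} N.-K. Ho, C.-C. M. Liu and D. Ramras, Orientability in Yang-Mills theory over nonorientable surfaces, \emph{Comm. Anal. Geom.} 17 (2009), arXiv:0810.4882.

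\bibitem{Ra} J. R{\aa}de, On the Yang-Mills heat equation in two and three dimensions, \emph{J. Reine Angew. Math.} 431 (1992), 123--163.

\bibitem{R} D. Ramras, Invariant tubular neighborhoods in infinite-dimensional Riemannian geometry, with applications to Yang-Mills theory, arXiv:1006.0063.

\end{thebibliography}

\end{document}
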